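\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sp}{\operatorname{Sp}}

\title[Imaginary potentials: a compactness proof]{Semiclassical eigenvalue asymptotics for imaginary potentials: a compactness proof}
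\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnaiz, Bony and Michel have determined the leftmost eigenvalues of $-h^2\Delta+iV(x)$, as $h\to0$, for $C^1$ potentials whose critical points are asymptotically homogeneous. We give a short proof of their theorem, under the same assumptions. An averaging argument reduces the main estimate to a single small ball, where it follows from Rellich's theorem. This gives norm resolvent convergence of the rescaled operator, with no normal form for $V$ and no parametrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations}

The operator $P=-h^2\Delta+iV(x)$, with $V$ real, governs the Fourier modes of a passive scalar in a shear flow \cite{CZG} and appears in models of superconductivity \cite{He}. The long time behavior of such systems depends on the eigenvalues of $P$ with small real part, and on the size of the resolvent around them. Arnaiz, Bony and Michel \cite{ABM} recently showed that these eigenvalues are produced by the most degenerate critical points of $V$.

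The main difficulty is that $V-\lambda$ may vanish on hypersurfaces, which may pass through the critical points or close to them. In \cite{ABM}, this is handled by a uniform description of the level sets of $V$, based on singular changes of variables. The purpose of this note is to show that much less is needed. It suffices to know that the normalized blow-ups of $V-\lambda$ are nonzero almost everywhere.

\subsection{Framework and main result}

Let $d\geq1$. The set $X$ is the torus $\R^d/2\pi\mathbb{Z}^d$ or a bounded connected Lipschitz domain of $\R^d$. Let $V\in C^1(\overline X;\R)$. If $X$ is a domain, we fix a $C^1$ extension of $V$ to $\R^d$, and we impose the Dirichlet or the Neumann condition. Put $\CF=H^1_0(X)$ in the Dirichlet case and $\CF=H^1(X)$ otherwise. We define
\[
P=-h^2\Delta+iV(x)
\]
on $L^2(X)$ through its sesquilinear form on $\CF$. It is maximal accretive and has compact resolvent. (It extends the realization on $H^2(X)$ with boundary condition used in \cite{ABM}, so the two agree as soon as the latter is maximal accretive.) We fix $E\in\R$ and set
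\[
\CC=\{c\in\overline X;\ V(c)=E,\ \nabla V(c)=0\}.
\]

\begin{assumption}\label{ass}
The set $\CC$ is nonempty and contained in $X$. For each $c\in\CC$, there is a real function $\CV_c\in C^1(\R^d)$, positively homogeneous of degree $\alpha_c>1$, such that $\nabla\CV_c\neq0$ on $\R^d\setminus\{0\}$ and
\begin{equation}\label{grad}
\nabla V(c+y)=\nabla\CV_c(y)+o(|y|^{\alpha_c-1})\qquad\text{as }y\to0 .
\end{equation}
\end{assumption}

This is the hypothesis of \cite{ABM}. In dimension $1$, that paper also allows critical points on $\partial X$, and we cover them in Section \ref{s:end}. Integration of \eqref{grad} gives
\begin{equation}\label{val}
V(c+y)=E+\CV_c(y)+o(|y|^{\alpha_c}).
\end{equation}
By \eqref{grad} and homogeneity, each $c\in\CC$ is an isolated critical point. Hence $\CC$ is finite, and the other critical points in $\overline X$ form a compact set on which $V\neq E$. From now on, $\varepsilon>0$ is any number so small that
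\begin{equation}\label{eps}
x\in\overline X,\quad \nabla V(x)=0,\quad |V(x)-E|\leq\varepsilon\qquad\Longrightarrow\qquad x\in\CC .
\end{equation}
We write
\[
\alpha=\max_{c\in\CC}\alpha_c,\qquad \Cmax=\{c\in\CC;\ \alpha_c=\alpha\},\qquad \beta=\frac{2}{\alpha+2},\qquad \sigma=\alpha\beta .
\]
For $c\in\Cmax$, the model operator $\CP_c$ is the closure in $L^2(\R^d)$ of $-\Delta+i\CV_c$ defined on $C_0^\infty(\R^d)$ (see Lemma \ref{l:model}). We collect the models in
\[
\CP=\bigoplus_{c\in\Cmax}\CP_c\quad\text{acting on}\quad\CH=\bigoplus_{c\in\Cmax}L^2(\R^d),\qquad\Lambda=\Sp(\CP)=\bigcup_{c\in\Cmax}\Sp(\CP_c).
\]
The next two statements are due to \cite{ABM}. Both are proved here from scratch.

\begin{proposition}\label{p:spec}
The resolvent of $\CP$ is compact, $\Lambda\subset\{\re\zeta>0\}$, and $\Lambda\cap\{\re\zeta\leq M\}$ is finite for every $M>0$.
\end{proposition}

\begin{theorem}[Eigenvalues and resolvent]\label{t:main}
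Under Assumption \ref{ass}, let $\varepsilon$ satisfy \eqref{eps}, let $M>0$ with $M\notin\re\Lambda$, and put $\Omega=[0,Mh^\sigma]+i[E-\varepsilon,E+\varepsilon]$. List as $(\mu_j)_{j\in J}$ the eigenvalues of $\CP$ with real part at most $M$. For small $h$, the eigenvalues of $P$ in $\Omega$ can be listed as $(\lambda_j)_{j\in J}$ in such a way that
\begin{equation}\label{asy}
\lambda_j=iE+h^\sigma\mu_j+o(h^\sigma).
\end{equation}
In both lists, eigenvalues are repeated according to algebraic multiplicity.

Furthermore, given $\gamma>0$, there is $C>0$ such that, for small $h$,
\begin{equation}\label{res}
\|(P-z)^{-1}\|\leq Ch^{-\sigma}\qquad\text{if }z\in\Omega\text{ and }\dist(z,iE+h^\sigma\Lambda)\geq\gamma h^\sigma .
\end{equation}
\end{theorem}

Before \cite{ABM}, Henry \cite{He} had found the leading term of $\inf\re\Sp(P)$ for Morse potentials, and Coti Zelati and Gallay \cite{CZG} had obtained resolvent bounds of the type \eqref{res} close to the imaginary axis. The proof in \cite{ABM} develops the level set method of \cite{CZG}. It applies this method once to an auxiliary operator with absorption near $\Cmax$, and again to the models. The resolvents are then glued into a parametrix, and the ranks of the spectral projectors are compared.

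Our proof rests on one estimate, Proposition \ref{p:loc}, which concerns $P$ itself. It treats together the regular points, the boundary, the less degenerate critical points and the large values of $h^{-\sigma}|\im z-E|$. It implies that the rescaled resolvent of $P$ converges in norm to that of $\CP$. The spectral properties of the models are then inherited from $P$. The price is that the argument is by contradiction and gives no rate in \eqref{asy}.

Several ingredients are borrowed. Norm convergence is deduced from compactness as in the theory of Anselone and Palmer \cite{AP}, which B\"ogli, Siegl and Tretter \cite{BST} applied to complex potentials tending to infinity in modulus. Semor\'adov\'a and Siegl \cite[Section 7]{SS} combined rescaling and norm resolvent convergence for a large imaginary coupling, when the homogeneous limit potential has no zero on the unit sphere. Bounded multipliers carrying the sign of the potential are used in \cite{AH,CZG,ABM}. The selection of a ball by averaging over translations goes back to Lieb \cite{Li}, and taking limits of normalized translates of the potential is in the spirit of Helffer and Nourrigat \cite{HN}. What we add is the way these ideas are combined in Section \ref{s:loc}, which makes the geometry of the level sets unnecessary.

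\subsection{The model operator}

The only fact about the models that we need in advance is the following classical lemma (see \cite[Section VII.2]{EE}). Its short proof is recalled in Section \ref{s:model}.

\begin{lemma}\label{l:model}
Let $\CV$ be real and continuous on $\R^d$. Then $-\Delta+i\CV$ is closable on $C_0^\infty(\R^d)$, and its closure $\CL$ satisfies $D(\CL)\subset H^1(\R^d)$ and $\re\langle\CL v,v\rangle=\|\nabla v\|^2$. The operator $\CL+1$ has a bounded inverse. For $g\in L^2(\R^d)$, the function $(\CL+1)^{-1}g$ is the only $v\in L^2(\R^d)$ solving $(-\Delta+1+i\CV)v=g$ in the sense of distributions.
\end{lemma}

Apart from Rellich's theorem, interior elliptic regularity and basic spectral theory, we use one published result, the extension theorem \cite[Chapter VI, Theorem 5]{St}: for a bounded Lipschitz domain $X$, there is a linear extension operator which is bounded both from $L^2(X)$ to $L^2(\R^d)$ and from $H^1(X)$ to $H^1(\R^d)$.

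\section{Asymptotics of the eigenvalues}

\subsection{Localization of the resolvent}

Throughout, $\ell=h^\beta\leq1$, $\ell_n=h_n^\beta$, and $B_R=B(0,R)\subset\R^d$. Since $h^\sigma=\ell^\alpha$ and $h^2=\ell^{\alpha+2}$, the natural operator to study is
\[
A_h=h^{-\sigma}(P-iE)=-\ell^2\Delta+i\ell^{-\alpha}(V-E).
\]
For $\tau\in\R$ and $f\in L^2(X)$, the function $u=(A_h+1-i\tau)^{-1}f\in\CF$ satisfies
\begin{equation}\label{weak}
\int_X\ell^2\nabla u\cdot\nabla\overline\varphi+\Big(1+i\big(\ell^{-\alpha}(V-E)-\tau\big)\Big)u\overline\varphi=\int_Xf\overline\varphi\qquad\text{for all }\varphi\in\CF .
\end{equation}
The real part of this identity for $\varphi=u$ gives
\begin{equation}\label{energy}
\|u\|^2+\ell^2\|\nabla u\|^2\leq\|f\|^2 .
\end{equation}
The key estimate says that $u$ is negligible unless $\tau$ is bounded and one looks within distance $\CO(\ell)$ of $\Cmax$. It is proved in Section \ref{s:loc}.

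\begin{proposition}[Localization]\label{p:loc}
Let $h_n\to0$, let $\tau_n\in\R$ with $|\tau_n|\leq\varepsilon h_n^{-\sigma}$, and let $S_n\subset X$ be measurable sets such that
\[
|\tau_n|+\ell_n^{-1}\dist(S_n,\Cmax)\longrightarrow+\infty .
\]
Then $\|\one_{S_n}(A_{h_n}+1-i\tau_n)^{-1}\|\to0$.
\end{proposition}

\subsection{Convergence of the resolvent}\label{s:conv}

Fix a small $\delta>0$ and a measurable partition $(X_c)_{c\in\Cmax}$ of $X$ with $B(c,\delta)\subset X_c$. On the torus, we view the $X_c$ as subsets of a fundamental cube whose interior contains these balls. The formula
\[
(U_hu)_c(y)=\ell^{d/2}(\one_{X_c}u)(c+\ell y)
\]
defines an isometry $U_h:L^2(X)\to\CH$. We set
\[
T_h=U_h(A_h+1)^{-1}U_h^*\qquad\text{and}\qquad T=(\CP+1)^{-1}.
\]

\begin{proposition}\label{p:conv}
We have $\|T_h-T\|\to0$ as $h\to0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{ws}
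h_n\to0\ \text{ and }\ g_n\rightharpoonup g\text{ weakly in }\CH\qquad\Longrightarrow\qquad\|T_{h_n}g_n-Tg\|\to0 .
\end{equation}
Put $u_n=(A_{h_n}+1)^{-1}U_{h_n}^*g_n$ and $v_n=U_{h_n}u_n=T_{h_n}g_n$. By \eqref{energy}, $v_n$ is bounded in $\CH$. For fixed $R$ and large $n$, its components are bounded in $H^1(B_R)$ and solve
\begin{equation}\label{local}
\Big(-\Delta+1+i\ell_n^{-\alpha}\big(V(c+\ell_ny)-E\big)\Big)v_{n,c}=g_{n,c}\qquad\text{in }B_R .
\end{equation}
By \eqref{val}, $\ell_n^{-\alpha}(V(c+\ell_ny)-E)\to\CV_c(y)$ uniformly on $B_R$. Thus any weak limit point $v$ of $v_n$ solves $(-\Delta+1+i\CV_c)v_c=g_c$ on $\R^d$, and $v=Tg$ by Lemma \ref{l:model}. So $v_n\rightharpoonup Tg$, and by Rellich's theorem the convergence is strong on each $B_R$. We can therefore choose $R_n\to+\infty$ so slowly that $\|\one_{B_{R_n}}(v_n-Tg)\|\to0$. Outside $B_{R_n}$, the norm of $Tg$ tends to $0$, while the norm of $v_n$ equals $\|\one_{S_n}u_n\|$ with
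\[
S_n=\bigcup_{c\in\Cmax}X_c\setminus B(c,R_n\ell_n),\qquad\ell_n^{-1}\dist(S_n,\Cmax)\geq\min(R_n,\delta/\ell_n).
\]
This tends to $0$ by Proposition \ref{p:loc} with $\tau_n=0$, and \eqref{ws} follows.

Suppose now that $\|(T_{h_n}-T)g_n\|\geq\eta>0$ with $h_n\to0$ and $\|g_n\|=1$. We may assume that $g_n\rightharpoonup g$. Applied to constant sequences, \eqref{ws} shows that $T_h\to T$ strongly. Hence there are $h_n'\leq1/n$ with $\|(T_{h_n'}-T)g_n\|\leq1/n$. By \eqref{ws}, both $T_{h_n}g_n$ and $T_{h_n'}g_n$ tend to $Tg$. Then $(T_{h_n}-T)g_n\to0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p:spec} and Theorem \ref{t:main}}\label{s:proof}

The operator $T$ is compact, as a norm limit of compact operators. So $\Lambda$ is a discrete set of eigenvalues of finite algebraic multiplicity. If $\CP v=\mu v$ with $v\neq0$, Lemma \ref{l:model} gives $\re\mu\,\|v\|^2=\|\nabla v\|^2>0$. Hence $\Lambda\subset\{\re\zeta>0\}$.

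We use the variable $\zeta$ defined by $z=iE+h^\sigma\zeta$. Then $P-z=h^\sigma(A_h-\zeta)$, and $z\in\Omega$ means that $0\leq\re\zeta\leq M$ and $|\im\zeta|\leq\varepsilon h^{-\sigma}$.

\medskip
\noindent\underline{Step 1: bounded values of $\zeta$.}
Let $L$ be a compact subset of $\C\setminus\Lambda$. For $\zeta\in L$, the operator $1-(1+\zeta)T=(\CP-\zeta)T$ is invertible. By Proposition \ref{p:conv}, so is $1-(1+\zeta)T_h$ for small $h$, and the inverses converge uniformly on $L$. Now $T_h$ is unitarily equivalent to $(A_h+1)^{-1}\oplus0$, and $1-(1+\zeta)(A_h+1)^{-1}=(A_h-\zeta)(A_h+1)^{-1}$. It follows that $L\cap\Sp(A_h)=\emptyset$ for small $h$, and that
\begin{equation}\label{unif}
U_h(A_h-\zeta)^{-1}U_h^*=T_h\big(1-(1+\zeta)T_h\big)^{-1}\longrightarrow(\CP-\zeta)^{-1}
\end{equation}
in norm, uniformly on $L$. Note that $B\mapsto U_hBU_h^*$ preserves norms, ranks and products.

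\medskip
\noindent\underline{Step 2: large values of $\im\zeta$.}
Let $M>0$. There are $K,h_0>0$ such that
\begin{equation}\label{high0}
\|(A_h+1-i\tau)^{-1}\|\leq\frac{1}{2(M+1)}\qquad\text{for }h\leq h_0\text{ and }K\leq|\tau|\leq\varepsilon h^{-\sigma}.
\end{equation}
Otherwise, sequences $h_n\to0$ and $|\tau_n|\to+\infty$ would contradict Proposition \ref{p:loc} with $S_n=X$. By a Neumann series, $A_h-\zeta$ is then invertible and
\begin{equation}\label{high}
\|(A_h-\zeta)^{-1}\|\leq1\qquad\text{for }h\leq h_0,\quad0\leq\re\zeta\leq M,\quad K\leq|\im\zeta|\leq\varepsilon h^{-\sigma}.
\end{equation}
Letting $h\to0$ with $\tau$ fixed and using \eqref{unif} at $\zeta=-1+i\tau$, we see that $\CP$ also satisfies the bound \eqref{high0}, for all $|\tau|\geq K$. The same Neumann series shows that $\Lambda\cap\{\re\zeta\leq M\}$ lies in the bounded set $\{0<\re\zeta\leq M,\ |\im\zeta|<K\}$. It is therefore finite, which completes the proof of Proposition \ref{p:spec}.

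\medskip
\noindent\underline{Step 3: conclusion.}
By \eqref{high}, it only remains to study $A_h$ in the fixed rectangle $\CR=[0,M]+i[-K,K]$. The estimate \eqref{res} follows from \eqref{unif} with $L=\{\zeta\in\CR;\ \dist(\zeta,\Lambda)\geq\gamma\}$.

Since $M\notin\re\Lambda$, the set $\Lambda\cap\{\re\zeta\leq M\}$ lies in the interior of $\CR$. Take $\gamma>0$ so small that the open discs $D_\mu$ of radius $\gamma$, centered at the points $\mu$ of this set, have disjoint closures contained in $\CR$. We apply Step 1 to $L=\CR\setminus\bigcup_\mu D_\mu$. For small $h$, all the eigenvalues of $A_h$ in $\CR$ lie in the discs, and
\[
U_h\Big(\frac{1}{2i\pi}\oint_{\partial D_\mu}(\zeta-A_h)^{-1}d\zeta\Big)U_h^*\longrightarrow\frac{1}{2i\pi}\oint_{\partial D_\mu}(\zeta-\CP)^{-1}d\zeta
\]
in norm. Two projectors at distance less than $1$ have the same rank. So, for small $h$, the number of eigenvalues of $A_h$ in $D_\mu$, counted with algebraic multiplicity, is the algebraic multiplicity of $\mu$ for $\CP$. We label them by the indices $j$ such that $\mu_j=\mu$. As $\gamma$ can be taken arbitrarily small, they tend to $\mu$. This is \eqref{asy}. \qed

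\subsection{Proof of Proposition \ref{p:loc}}\label{s:loc}

\subsubsection{Blow-up of the potential}

The following lemma contains everything that this proof uses about $V$.

\begin{lemma}\label{l:blow}
Let $h_n\to0$, $|\tau_n|\leq\varepsilon h_n^{-\sigma}$ and $x_n\to x_*\in\overline X$ be such that
\begin{equation}\label{escape}
|\tau_n|+\ell_n^{-1}\dist(x_n,\Cmax)\longrightarrow+\infty ,
\end{equation}
and put $W_n(y)=\ell_n^{-\alpha}\big(V(x_n+\ell_ny)-E\big)-\tau_n$. Along a subsequence, there are numbers $N_n\to+\infty$ such that $W_n/N_n$ converges in $C^1(\overline{B_2})$ to a function $w$ which is nonzero almost everywhere.
\end{lemma}

\begin{proof}
We extract subsequences so that all the bounded numerical sequences below converge. In particular, $E+\ell_n^\alpha\tau_n\to\lambda\in[E-\varepsilon,E+\varepsilon]$. If $V(x_*)\neq\lambda$, we take $N_n=\ell_n^{-\alpha}$, and $w$ is the constant $V(x_*)-\lambda$.

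Assume that $V(x_*)=\lambda$. By \eqref{eps}, $x_*$ is a regular point or belongs to $\CC$. In both cases, we claim that there are $m_n>0$ such that
\begin{equation}\label{G}
\nabla W_n/m_n\longrightarrow G\ \text{ uniformly on }\overline{B_2},\quad\text{where $G$ has at most one zero.}
\end{equation}
If $x_*$ is regular, this holds with $m_n=\ell_n^{1-\alpha}$ and $G=\nabla V(x_*)$. If $x_*=c\in\CC$, we put
\begin{equation}\label{m}
r_n=|x_n-c|+\ell_n\qquad\text{and}\qquad m_n=\ell_n^{1-\alpha}r_n^{\alpha_c-1}=\ell_n^{\alpha_c-\alpha}\,(r_n/\ell_n)^{\alpha_c-1}.
\end{equation}
For $|y|\leq2$, we have $|x_n-c+\ell_ny|\leq2r_n\to0$. So \eqref{grad} and homogeneity give, uniformly in $y$,
\[
\frac{\nabla W_n(y)}{m_n}=\nabla\CV_c\Big(\frac{x_n-c}{r_n}+\frac{\ell_n}{r_n}\,y\Big)+o(1)\longrightarrow\nabla\CV_c(a+by),\qquad\text{where }|a|+b=1 .
\]
The limit vanishes only where $a+by=0$. This proves \eqref{G}.

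Now let $N_n=m_n+|W_n(0)|$. Then $m_n/N_n\to s$ and $W_n(0)/N_n\to t$, with $s+|t|=1$. By \eqref{G}, $W_n/N_n$ converges in $C^1(\overline{B_2})$ to a function $w$ with $w(0)=t$ and $\nabla w=sG$. If $s=0$, then $w=\pm1$. If $s>0$, then $w$ has at most one critical point, so its zero set has measure zero by the implicit function theorem.

It remains to check that $N_n\to+\infty$. In the regular case, this follows from $\alpha>1$. In the critical case, suppose that $N_n$ is bounded along a subsequence. The two factors on the right of \eqref{m} are at least $1$, so both are bounded. This means that $c\in\Cmax$ and $|x_n-c|=\CO(\ell_n)$. By \eqref{val}, $\tau_n=\ell_n^{-\alpha}(V(x_n)-E)-W_n(0)$ is then bounded too, in contradiction with \eqref{escape}.
\end{proof}

\subsubsection{Selection of a ball}

Suppose that Proposition \ref{p:loc} fails. Along a subsequence, there are $\eta>0$ and $f_n$ with $\|f_n\|\leq1$ such that $u_n=(A_{h_n}+1-i\tau_n)^{-1}f_n$ satisfies $\int_{S_n}|u_n|^2\geq\eta$. If $X$ is a domain, we extend $f_n$ to $\R^d$ by zero and $u_n$ by the extension theorem. Integrals without a specified domain are over $\R^d$ in that case, and over the torus otherwise. By \eqref{energy}, the function
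\[
e_n=|u_n|^2+\ell_n^2|\nabla u_n|^2+|f_n|^2
\]
satisfies $\int e_n\leq C_0$, with $C_0$ independent of $n$. Let $C_1=2^{d+1}C_0/\eta$. Fubini's theorem gives
\[
\int\Big(C_1\int_{S_n\cap B(x,\ell_n)}|u_n|^2-\int_{B(x,2\ell_n)}e_n\Big)dx\geq|B_{\ell_n}|\,(C_1\eta-2^dC_0)>0 .
\]
Hence there is a point $x_n$ such that
\begin{equation}\label{ball}
\int_{B(x_n,2\ell_n)}e_n<C_1\int_{S_n\cap B(x_n,\ell_n)}|u_n|^2 .
\end{equation}
In particular, $B(x_n,\ell_n)$ meets $S_n$. So \eqref{escape} holds, and we may assume that $x_n\to x_*\in\overline X$. After a further extraction, Lemma \ref{l:blow} gives $W_n=N_nw_n$, with $N_n\to+\infty$ and $w_n\to w$ in $C^1(\overline{B_2})$.

\subsubsection{Passage to the limit}

We rescale around $x_n$. Let
\[
Y_n=\{y\in B_2;\ x_n+\ell_ny\in X\},\qquad Z_n=\{y\in B_1;\ x_n+\ell_ny\in S_n\}\subset Y_n ,
\]
and put $v_n(y)=\kappa_nu_n(x_n+\ell_ny)$ and $g_n(y)=\kappa_nf_n(x_n+\ell_ny)$. By \eqref{ball}, we can choose $\kappa_n>0$ so that
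\begin{equation}\label{norm}
\int_{Z_n}|v_n|^2=1\qquad\text{and}\qquad\|v_n\|_{H^1(B_2)}^2+\|g_n\|_{L^2(B_2)}^2\leq C_1 .
\end{equation}
Fix $\chi\in C_0^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. The space $\CF$ is stable under multiplication by $C^1(\overline X)$ functions, so we may take $\varphi(x)=(\chi w_n)\big((x-x_n)/\ell_n\big)u_n(x)$ in \eqref{weak}. In the variable $y$, the imaginary part of that identity reads
\[
N_n\int_{Y_n}\chi w_n^2|v_n|^2=\im\int_{Y_n}\big(\chi w_ng_n-\nabla(\chi w_n)\cdot\nabla v_n\big)\overline{v_n}.
\]
The right side is bounded, by \eqref{norm} and the $C^1$ convergence of $w_n$. Since $N_n\to+\infty$,
\begin{equation}\label{zero}
\int_{Z_n}w_n^2|v_n|^2\longrightarrow0 .
\end{equation}
Along a last subsequence, $v_n\to v$ in $L^2(B_2)$ by Rellich's theorem, and $\one_{Z_n}$ converges weakly-$*$ in $L^\infty(B_2)$ to some $\rho\geq0$. As $|v_n|^2\to|v|^2$ and $w_n^2|v_n|^2\to w^2|v|^2$ in $L^1(B_2)$, \eqref{norm} and \eqref{zero} yield
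\[
\int_{B_2}\rho|v|^2=1\qquad\text{and}\qquad\int_{B_2}w^2\rho|v|^2=0 .
\]
This is impossible, because $w\neq0$ almost everywhere. \qed

\section{Complements on the model operator}

\subsection{Proof of Lemma \ref{l:model}}\label{s:model}

We follow the usual cut-off argument, which is also the one in \cite[Section 3.1]{ABM}. The operator is closable, since its formal adjoint is defined on the dense space $C_0^\infty(\R^d)$. The identity $\re\langle\CL v,v\rangle=\|\nabla v\|^2$ holds on $C_0^\infty(\R^d)$. It shows that convergence in the graph norm implies convergence in $H^1$, so it extends to $D(\CL)$. Consequently $\|(\CL+1)v\|\geq\|v\|$, and $\CL+1$ has closed range.

Let $v\in L^2(\R^d)$ solve $(-\Delta+1\pm i\CV)v=0$ in the sense of distributions. Then $\Delta v\in L^2_{\rm loc}$, so $v\in H^2_{\rm loc}$. With $\chi$ as above, set $\chi_k=\chi(\cdot/k)$. Multiplying the equation by $\chi_k^2\overline v$, integrating and taking the real part, we get
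\[
\|\nabla(\chi_kv)\|^2+\|\chi_kv\|^2=\|v\nabla\chi_k\|^2=\CO(k^{-2}).
\]
Hence $v=0$. With the sign $-$, this says that the range of $\CL+1$ is dense, so $\CL+1$ is invertible. With the sign $+$, it gives the uniqueness statement. \qed

\subsection{The case of a critical endpoint}\label{s:end}

Let $X$ be an interval, and allow a point $c\in\CC$ to be an endpoint. We then require \eqref{grad} only for $c+y\in X$, with $\CV_c(y)=a_c|y|^{\alpha_c}$ and $a_c\neq0$. If $c\in\Cmax$, the model $\CP_c$ acts on a half-line, with the boundary condition of $P$. Proposition \ref{p:spec} and Theorem \ref{t:main} remain true, by reflection.

Indeed, choose the extension of $V$ to be even about $c$ near $c$. It is $C^1$ because $V'(c)=0$, and \eqref{grad} now holds on both sides of $c$. So Section \ref{s:loc} applies without change.

Let $c\in\Cmax$ be an endpoint, and consider the Dirichlet condition. Since $\CV_c$ is even, the operator $\CL$ of Lemma \ref{l:model} with $\CV=\CV_c$ commutes with parity, and $\CP_c$ is unitarily equivalent to its restriction to odd functions. In Section \ref{s:conv}, we take the odd functions of $L^2(\R)$ as the summand of $\CH$ indexed by $c$. We ask that $X\cap B(c,\delta)\subset X_c$, and we replace $(U_hu)_c$ by $2^{-1/2}$ times its odd extension. Then $U_h$ is still an isometry. Thanks to the boundary condition, $v_{n,c}$ is still bounded in $H^1(B_R)$ and solves \eqref{local} across the origin. The rest of Sections \ref{s:conv} and \ref{s:proof} is unchanged. For the Neumann condition, replace ``odd'' by ``even''.

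\end{document}
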